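\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}{Construction}

\newcommand{\eps}{\epsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\Verify}{\mathsf{Check}}

\title{Adaptive Noise-Resilient Group Testing: \\ Capacity and Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, with the exact leading constant, how many adaptive
disjunctive measurements are needed to find $d$ defectives among $n$ items
under adversarial noise. Suppose that up to $\alpha m$ of the $m$ outcomes
are false positives and up to $\beta m$ are false negatives, and that the
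output must contain every defective and at most $O(d)$ other items. As
$n/d\to\infty$, the threshold is $d\log(n/d)/C(\alpha,\beta)$, where
\[
C(\alpha,\beta)=\sup_{0<s,t<1}\log\frac{(2-s-t)\,s^{\alpha}t^{\beta}}{1-st}
\]
is positive exactly when $\sqrt\alpha+\sqrt\beta<1$. The threshold is
attained by a deterministic scheme that runs in time $\poly(m)$. When
$\alpha=0$, it is attained with exact reconstruction, for every $\beta<1$.

For $d=1$ this settles the capacity of the adversarial Z-channel with
feedback, or equivalently the half-lie version of the R\'enyi--Ulam game
with a linear number of lies.

Non-adaptive schemes tolerate only an $O(1/d)$ fraction of false negatives.
We show how adaptivity removes this barrier: with any fixed number $r$ of
rounds the tolerable fraction is $\Theta(d^{-1/r})$, and $\Theta(\log d)$
rounds are necessary and sufficient for a small constant fraction.
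\end{abstract}

\section{Introduction}

In group testing, an unknown set of at most $d$ \emph{defectives} among $n$
items is to be identified from pooled measurements. A measurement selects a
set of items, and is positive if the set contains a defective. The problem
goes back to Dorfman \cite{Dor43}; see \cite{DH00,AJS19} for its history and
applications. With reliable outcomes, $(1+o(1))\,d\log(n/d)$ adaptive
measurements are necessary and sufficient as $n/d\to\infty$ \cite{Hwa72}.

Cheraghchi \cite{Che09} studied what remains possible when an adversary
corrupts many of the outcomes. The adversary has separate budgets for false
positives and false negatives. The output may contain some extra items, but
must not miss a defective. He showed that $m=O(d\log n)$ non-adaptive
measurements tolerate any constant fraction of false positives and
$\Omega(m/d)$ false negatives, with $O(d)$ extra items in the output. He
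also showed that, for non-adaptive schemes, the last two quantities have the
best possible order.

These results do not say how much information a measurement carries at a
given noise level, or how much of the limitation is due to non-adaptivity.
We answer both questions for adaptive schemes. For $\alpha,\beta\ge0$, put
\begin{equation}\label{eq:cap}
C(\alpha,\beta):=\sup_{0<s,t<1}\log\frac{(2-s-t)\,s^{\alpha}t^{\beta}}{1-st}.
\end{equation}
Call a scheme \emph{$(e_0,e_1,e')$-resilient} if it withstands $e_0$ false
positives and $e_1$ false negatives and outputs all the defectives together
with at most $e'$ other items.

\begin{thm}\label{thm:main}
Let $\alpha,\beta\ge0$ satisfy $\sqrt\alpha+\sqrt\beta<1$, and let $\eps>0$.
There are constants $L$ and $R$ with the following properties.
\begin{enumerate}
\item If $n\ge Rd$, there is an explicit adaptive
$(\alpha m,\beta m,Ld)$-resilient scheme with
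\[ m\le(1+\eps)\,\frac{d\log(n/d)}{C(\alpha,\beta)} \]
measurements. If $\alpha=0$, the scheme can be made to reconstruct the
defectives exactly.
\item If $n\ge R(d+e')$, every adaptive $(\alpha m,\beta m,e')$-resilient
scheme with $m$ measurements has
\[ m\ge(1-\eps)\,\frac{d\log(n/(d+e'))}{C(\alpha,\beta)}. \]
\end{enumerate}
\end{thm}

The two bounds match whenever $e'\le d\,(n/d)^{o(1)}$, and there is no
restriction on $d$ other than $n/d\to\infty$. If
$\sqrt\alpha+\sqrt\beta\ge1$, then $O(d\log(n/d))$ measurements do not
suffice. For one-sided noise, \eqref{eq:cap} evaluates to
\begin{equation}\label{eq:z}
C(\beta,0)=C(0,\beta)=(1+\beta)\log\frac{2}{1+\beta}+\beta\log\beta .
\end{equation}

On the negative side, the main task is to find a replacement for the
sphere-packing bound. With asymmetric noise, the number of outcome sequences
consistent with a given input depends on the scheme, so there is no fixed
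volume to count. We use an adversary that gives exponential weights to the
possible inputs and re-tunes the weights about $\sqrt m$ times. A concavity
property of the expression in \eqref{eq:cap} makes the total cost of
re-tuning $o(m)$. The argument applies to any family of inputs. In
particular, it shows that \eqref{eq:z} is the feedback capacity of the
adversarial Z-channel (Corollary~\ref{coro:z}).

On the positive side, we run a weighted search for the first defective that
has not been listed yet. Such a search loses efficiency when a single item
becomes heavy. Listing every heavy item could make the output too long.
Instead we halve the weight of a heavy item, and list the item only after
many halvings. This keeps the measurements balanced and the output of size
$O(d)$.

A footnote in \cite{Che09} states that the negative results of that paper
extend to adaptive measurements. This is correct for false positives
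(Lemma~\ref{lem:fp}), but Theorem~\ref{thm:main} shows that it is not
correct for false negatives. What is true is a trade-off with the number of
rounds, which we determine as well. Table~\ref{tab:results} summarizes the
constructions.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|c|c|}
\hline
& Rounds & $m$ & $e_0$ & $e_1$ & $e'$\\ \hline
\cite{Che09} & $1$ & $O(d\log n)$ & $\alpha m$ & $\Omega(m/d)$ & $O(d)$\\
Theorem~\ref{thm:rounds} & $r$ & $O(d\log n)$ & $\Omega(m)$ & $\Omega(m/d^{1/r})$ & $O(d)$\\
Theorem~\ref{thm:rounds} & $O(\log d)$ & $O(d\log n)$ & $\Omega(m)$ & $\Omega(m)$ & $O(d)$\\
Corollary~\ref{coro:list} & any & $(1+\eps)\,d\log(n/d)/C(\alpha,\beta)$ & $\alpha m$ & $\beta m$ & $O(d)$\\
Corollary~\ref{coro:exact} & any & $(1+\eps)\,d\log(n/d)/C(0,\beta)$ & $0$ & $\beta m$ & $0$\\
Corollary~\ref{coro:all} & any & $\Theta\big(d\log(n/d)+e_1+\frac{d e_0}{e'+1}\big)$ & any & any & $<d$\\ \hline
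\end{tabular}
\caption{Resilient schemes. The parameters $\alpha,\beta,\eps,r$ are
constants. The first three rows use random matrices. The last three are
explicit.}
\label{tab:results}
\end{table}

We do not settle the non-adaptive construction problem raised in
\cite{Che09}, namely to find an \emph{explicit} resilient matrix with
$O(d\log n)$ rows. Our lower bound applies to non-adaptive schemes, but we
do not claim that it is tight for them.

\medskip\noindent\textbf{Related Work.}
Non-adaptive schemes in this noise model were developed further by Ngo,
Porat and Rudra \cite{NPR11} and by Cheraghchi and Nakos \cite{CN20}, with
an emphasis on decoding time. Adaptive group testing with a bounded number
of lies was considered in \cite{DGV97}. There is also a large literature on
\emph{random} noise, both adaptive \cite{Sca19,TS22} and non-adaptive
\cite{CS24,CHH24}. The guarantees there hold with high probability, whereas
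ours hold for every input and every error pattern.

With one defective, the problem is the R\'enyi--Ulam game \cite{Pel02}, or
coding with noiseless feedback. For symmetric errors its capacity was found
by Berlekamp \cite{Ber64} and Zigangirov \cite{Zig76}, and the list-decoding
version was studied by Shayevitz \cite{Sha09}. One-sided errors were
introduced by Rivest et al.\ \cite{RMK80}, and the case of a fixed number of
such errors was solved asymptotically by Dumitriu and Spencer \cite{DS04}.
For a linear number of errors, Deppe, Lebedev, Maringer and Polyanskii
\cite{DLMP22} proved that the rate \eqref{eq:z} is achievable and gave an
upper bound that does not match it. To our knowledge, this gap has remained
open.

Several of our tools have earlier sources. Weighting candidates by their
number of lies is classical \cite{Ber64,RMK80}. Setting heavy candidates
aside appears in \cite{EKS16}, and passing weight to successor hypotheses
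resembles the sharing rule of Herbster and Warmuth \cite{HW98}. The
backtracking in Construction~\ref{con:check} follows Feige et al.\
\cite{FRPU94}. Our adversary is in the spirit of Blackwell's
approachability strategy \cite{Bla56}. The lower bound on rounds iterates
the random deletion argument of \cite{Che09}, and the matching upper bound
uses expanders with threshold decoding, as that paper does.

\medskip
Section~\ref{sec:prelim} fixes the model and records the properties of
\eqref{eq:cap}. Section~\ref{sec:neg} proves the lower bounds.
Section~\ref{sec:constr} gives the constructions and ends with the
application to feedback codes.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for the base-$2$ logarithm and $[n]:=\{1,\dots,n\}$. A
$d$-sparse vector is identified with its support $S\subseteq[n]$, where
$|S|\le d$. The true outcome of a \emph{pool} $P\subseteq[n]$ is positive if
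and only if $P\cap S\ne\emptyset$. A \emph{false positive} is a negative
outcome reported as positive, and a \emph{false negative} is the reverse.

\begin{defn}
An \emph{adaptive scheme with $m$ measurements} chooses each pool as a
function of the outcomes reported so far. On every sequence of outcomes it
makes at most $m$ measurements and then outputs a set $\hat S$. It is
\emph{$(e_0,e_1,e')$-resilient} if $S\subseteq\hat S$ and
$|\hat S\setminus S|\le e'$ whenever $|S|\le d$ and there are at most $e_0$
false positives and at most $e_1$ false negatives.

The scheme has \emph{$r$ rounds} if its measurements form $r$ batches, each
determined by the outcomes of the earlier batches. It is \emph{explicit} if
it runs in deterministic time $\poly(m,\log n)$, with each pool described by
an interval and a list of exceptions.
\end{defn}

In the notation of \cite{Che09}, this is $(e_0,e_1,e',0)$-resilience. Exact
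reconstruction is the case $e'=0$.

For $u,v\in[0,\infty]$ we write $s:=e^{-u}$ and $t:=e^{-v}$, and set
\[
\kappa:=\frac{1-st}{2-s-t},\qquad \rho:=\frac{1-s}{2-s-t},\qquad c(u,v):=-\ln\kappa .
\]
When $s=t=1$ we take $\kappa:=1$ and $\rho:=1/2$. With this notation,
\[
C(\alpha,\beta)\ln2=\sup_{0<u,v<\infty}\big(c(u,v)-\alpha u-\beta v\big).
\]
Direct calculation gives
\begin{equation}\label{eq:balance}
\rho+(1-\rho)s=\kappa=\rho t+(1-\rho).
\end{equation}
The left side is non-decreasing in $\rho$ and the right side is
non-increasing. Hence
\begin{equation}\label{eq:split}
\max\{\,p+(1-p)s,\ \ pt+(1-p)\,\}\ge\kappa\qquad\text{for every }p\in[0,1].
\end{equation}
Equation \eqref{eq:balance} also shows that $c(u,v)<v$ when
$0<u,v<\infty$. The next lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:c}
The function $c$ is continuous and concave on $[0,\infty)^2$. In the
interior, $0\le\partial c/\partial u\le e^{-u}$ and
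$0\le\partial c/\partial v\le e^{-v}$. Moreover, $C(\alpha,\beta)>0$ if and
only if $\sqrt\alpha+\sqrt\beta<1$, and \eqref{eq:z} holds for
$0\le\beta<1$.
\end{lem}

\section{Negative Results}\label{sec:neg}

We begin with the replacement for the sphere-packing bound.

\begin{thm}\label{thm:volume}
Let $\cX$ be a nonempty family of subsets of $[n]$, and let
$\alpha,\beta\ge0$. For every adaptive scheme with $m\ge3$ measurements,
there is a sequence of outcomes that is consistent with at least
\[ |\cX|\cdot2^{-mC(\alpha,\beta)-O(m^{3/4}\log^3m)} \]
members of $\cX$, each with at most $\alpha m$ false positives and at most
$\beta m$ false negatives. The implied constant is absolute.
\end{thm}

\begin{proof}
After padding with empty pools, we may assume that the scheme makes exactly
$m$ measurements. Set $h:=\lceil\sqrt m\,\rceil$, $\lambda:=m^{3/4}$ and
$U:=\ln m$. Divide the measurements into consecutive blocks of length $h$,
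the last one possibly shorter.

Between blocks, the adversary holds a nonempty family $\cY\subseteq\cX$. All
members of $\cY$ have the same remaining budgets $f_0,f_1\ge0$ for false
positives and false negatives. Initially $\cY=\cX$ and
$(f_0,f_1)=(\alpha m,\beta m)$. If $k$ measurements remain, define
\[
g(u,v):=k\,c(u,v)-f_0u-f_1v-\tfrac\lambda2(u^2+v^2),\qquad F:=\max_{[0,U]^2}g .
\]
At the start $F\le mC(\alpha,\beta)\ln2$, and at the end $F=0$. It therefore
suffices to show that $\ln|\cY|-F$ decreases by $O(m^{3/4}\log^3m)$ in
total.

Consider a block of length $h'\le h$, and let $w=(u,v)$ maximize $g$. Put
$\bar u:=u$ if $f_0\ge h$, and $\bar u:=\infty$ otherwise. Define $\bar v$
from $v$ and $f_1$ in the same way, and let $\bar c:=c(\bar u,\bar v)$.

Give each member of $\cY$ weight $1$ at the start of the block. Multiply its
weight by $e^{-\bar u}$ whenever it incurs a false positive, and by
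$e^{-\bar v}$ whenever it incurs a false negative. Suppose that the members
meeting the next pool carry a fraction $p$ of the total weight. The two
possible outcomes multiply the total by the two quantities in
\eqref{eq:split}, taken at $(\bar u,\bar v)$. The adversary reports the
outcome that leaves more weight. So the total at the end of the block is at
least $|\cY|e^{-h'\bar c}$.

Now group the members by the numbers $(a_0,a_1)$ of false positives and
false negatives that they incurred in this block. Let $\cY'$ be the group of
largest total weight; the adversary keeps only this group. Its weight is
positive, so $a_0=0$ if $\bar u=\infty$, and $a_1=0$ if $\bar v=\infty$.
Thus $a_0\le f_0$ and $a_1\le f_1$, and each member of $\cY'$ has weight
$e^{-a_0u-a_1v}$. There are at most $(h+1)^2$ groups, so
\begin{equation}\label{eq:count}
\ln|\cY'|\ge\ln|\cY|-h'\bar c+a_0u+a_1v-2\ln(h+1).
\end{equation}

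Next we bound the new value $F'$. The new objective function is $g-\ell$,
where $\ell(x,y):=h'c(x,y)-a_0x-a_1y$. By Lemma~\ref{lem:c}, both partial
derivatives of $\ell$ lie in $[-h,h]$. By the same lemma, $g$ is
$\lambda$-strongly concave. Hence, for every $z\in[0,U]^2$,
\[
g(z)-\ell(z)\le F-\tfrac\lambda2\|z-w\|^2-\ell(w)+\sqrt2\,h\|z-w\|\le F-\ell(w)+h^2/\lambda .
\]
Together with \eqref{eq:count}, this gives
\begin{equation}\label{eq:step}
\ln|\cY'|-F'\ \ge\ \ln|\cY|-F-h'\big(\bar c-c(w)\big)-2\ln(h+1)-h^2/\lambda .
\end{equation}

It remains to bound $\bar c-c(w)$. Let $w'$ be obtained from
$(\bar u,\bar v)$ by replacing each infinite coordinate by $U$. The
derivative bounds give $\bar c-c(w')\le2e^{-U}=2/m$. The points $w$ and $w'$
differ only in coordinates whose budget is less than $h$. So the inequality
$g(w')\le g(w)$ implies $k\,(c(w')-c(w))\le2hU+\lambda U^2$.

The sum of $h'/k$ over all blocks is at most $1+\ln m$, and there are
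$O(\sqrt m)$ blocks. Summing \eqref{eq:step}, the total decrease is at most
\[
2+(2hU+\lambda U^2)(1+\ln m)+O(\sqrt m)\big(2\ln(h+1)+h^2/\lambda\big)=O(m^{3/4}\log^3m).\qedhere
\]
\end{proof}

\begin{coro}\label{coro:lower}
If $n\ge d+e'$, every $(\alpha m,\beta m,e')$-resilient scheme with $m\ge3$
measurements satisfies
\[ d\log\frac{n}{d+e'}\le mC(\alpha,\beta)+O(m^{3/4}\log^3m). \]
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:volume} to the family of all sets of size $d$. The
output contains every consistent set and has at most $d+e'$ elements. So at
most $\binom{d+e'}{d}$ sets are consistent. Finally,
$\binom nd/\binom{d+e'}d\ge(n/(d+e'))^d$.
\end{proof}

The same count with error-free outcomes gives $m\ge d\log(n/(d+e'))$. Thus
$m$ is large when $n/(d+e')$ is large, and the second part of
Theorem~\ref{thm:main} follows.

When $\alpha>0$, the $O(d)$ extra items in Theorem~\ref{thm:main} cannot be
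reduced to $o(d)$. This is the adaptive form of a bound from \cite{Che09}.

\begin{lem}\label{lem:fp}
If $e'<d\le n$, every $(e_0,e_1,e')$-resilient scheme with $m$ measurements
has $e_0<(e'+1)m/d$.
\end{lem}

\begin{proof}
Answer truthfully for a set $S$ of size $d$, so that the output contains
$S$. Let $A$ be a random subset of $S$ of size $e'+1$. A pool that meets $S$
misses $S\setminus A$ with probability at most $(e'+1)/d$. Hence, for some
$A$, the same outcomes are consistent with $S\setminus A$ with at most
$(e'+1)m/d$ false positives. For that input the output has more than $e'$
extra items.
\end{proof}

For false negatives, the corresponding limit depends on the number of
rounds.

\begin{lem}\label{lem:rounds}
Let $d\le n$ and $q:=\lfloor d^{1/r}\rfloor$. If an $r$-round scheme with
$m$ measurements is $(e_0,e_1,e')$-resilient, then $e_1<2m/q$ or
$e'\ge(n-d-1)/2$.
\end{lem}

\begin{proof}
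Choose a uniformly random chain $H_0\supseteq H_1\supseteq\dots\supseteq H_r$
of subsets of $[n]$ with $|H_i|=q^{r-i}$. The defective set is $H_0$. In
round $i$, answer as if it were $H_0\setminus H_i$. This causes no false
positives.

The pools of round $i$ are determined by $H_0,\dots,H_{i-1}$. Condition on
these sets. A pool is answered falsely only if its intersection with $H_0$
is nonempty and contained in $H_i$. This has probability at most $1/q$. So
the expected number of false negatives is at most $m/q$.

Suppose that $e_1\ge2m/q$. By Markov's inequality, the budget is respected
with probability at least $1/2$. In that case, the output has at most $e'+1$
elements outside $H_0\setminus H_r$, and one of them is the single element
of $H_r$. But the output is determined by the differences
$H_{i-1}\setminus H_i$. Given these, the element of $H_r$ is uniform among
the other $n-q^r+1$ items. Hence $1/2\le(e'+1)/(n-d+1)$.
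\end{proof}

In particular, a constant fraction of false negatives requires
$\Omega(\log d)$ rounds, unless the output may contain about half of the
non-defective items.

\section{An Adaptive Noise-Resilient Construction}\label{sec:constr}

\subsection{Weighted Search with Strikes}

The procedure below maintains a list of items and a weight $w_i$ for each
item. The weight of $i$ represents the hypothesis that $i$ is the first
defective not on the list. Let $B:=\lceil n/d\rceil$, and define a
probability distribution on the positive integers by
\[ \pi(j):=\frac1B\,2^{-\lceil j/B\rceil}. \]

\begin{constr}[$\Search$]\label{con:search}
The parameters are rational numbers $s,t\in(0,1)$ and
$\delta\in(0,1-\kappa)$, and an integer $G\ge1$. Start with an empty list
and with $w_i:=\pi(i)$ for $i\in[n]$. Write $W$ for the current total
weight. While some item is unlisted, repeat the following.
\begin{enumerate}
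\item If some item $i$ has $w_i>\delta W$, \emph{strike} it, that is, halve
$w_i$. If this is the $G$th strike of $i$, put $i$ on the list, add
$w_i\,\pi(j-i)$ to $w_j$ for every unlisted $j>i$, and set $w_i:=0$.
\item Otherwise, take the least $j$ with $w_1+\dots+w_j\ge\rho W$, and
measure the pool of all unlisted items in $[j]$. If the outcome is positive,
multiply $w_i$ by $s$ for all $i>j$. If it is negative, multiply $w_i$ by
$t$ for all $i\le j$.
\end{enumerate}
\end{constr}

\begin{thm}\label{thm:search}
Let $c':=-\ln(\kappa+\delta)$. Consider any moment at which $\Search$ has
made $N$ measurements, with $f_0$ false positives and $f_1$ false negatives.
\begin{enumerate}
\item If some defective is unlisted, then
$c'N\le d\ln(4B\,2^G)+uf_0+vf_1$.
\item The list has $O(1+(N+d+\ln B)/G)$ items.
\item The running time so far is $\poly(N,d,G,\log n)$.
\end{enumerate}
The implied constants depend only on $s$, $t$ and $\delta$.
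\end{thm}

\begin{proof}
When a measurement is made, no item has weight above $\delta W$. So the pool
carries a fraction between $\rho$ and $\rho+\delta$ of the weight. By
\eqref{eq:balance}, either outcome multiplies $W$ by at most
$\kappa+\delta$. A strike multiplies $W$ by at most $1-\delta/2$, and
listing an item does not increase $W$. Initially $W\le1$. After $N$
measurements and $Z$ strikes, therefore,
\begin{equation}\label{eq:W}
W\le e^{-c'N}(1-\delta/2)^Z .
\end{equation}

For the first claim, follow the smallest unlisted defective $i^*$. The pool
of unlisted items in $[j]$ is truly positive if and only if $i^*\le j$. So
the weight of $i^*$ is multiplied by $s$ only on a false positive, and by
$t$ only on a false negative.

Let $i_1<\dots<i_k$ be the values that $i^*$ has taken so far, and put
$i_0:=0$. Each of them is struck at most $G$ times. When $i_{l-1}$ is
listed, a fraction $\pi(i_l-i_{l-1})$ of its weight passes to $i_l$. Hence
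\[
w_{i^*}\ge s^{f_0}t^{f_1}\,2^{-Gk}\prod_{l=1}^k\pi(i_l-i_{l-1})\ge s^{f_0}t^{f_1}\,(4B\,2^G)^{-d}.
\]
The last step uses $k\le d$ and
$\sum_l\lceil(i_l-i_{l-1})/B\rceil\le k+n/B\le2d$. Comparing with
\eqref{eq:W} proves the first claim.

For the second claim, note that every unlisted item has weight at least
$B^{-1}2^{-d-G}\min\{s,t\}^N$. Applying \eqref{eq:W} just before the most
recent strike gives $Z=O(N+d+G+\ln B)$. Every listed item accounts for $G$
strikes.

For the third claim, the weights are constant on intervals. A measurement or
a strike creates at most two new intervals, and listing an item creates
$O(d)$ more. Each weight is a rational number whose length is polynomial in
$N$, $Z$, $d$ and $\log n$. So all the steps can be carried out on the
interval representation in the stated time.
\end{proof}

\subsection{Instantiations}

Throughout this section, $b:=\ln(n/d)$.

\subsubsection{Reaching Capacity}

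\begin{coro}\label{coro:list}
Fix $\alpha,\beta\ge0$ with $\sqrt\alpha+\sqrt\beta<1$, and fix $\eps>0$. If
$n/d$ is large enough, there is an explicit
$(\alpha m,\beta m,O(d))$-resilient scheme with
$m=\lfloor(1+\eps)\,d\log(n/d)/C(\alpha,\beta)\rfloor$ measurements.
\end{coro}

\begin{proof}
Choose rational $s,t\in(0,1)$ with
$c(u,v)-\alpha u-\beta v>C(\alpha,\beta)\ln2/(1+\eps)$. Since this
inequality is strict, for a small enough $\delta$ and all large $b$ we have
\begin{equation}\label{eq:choice}
\big((1-2\delta)c'-\alpha u-\beta v\big)\,m>(1+2\delta)\,db .
\end{equation}
Take $G:=\lceil\delta b\rceil$. Then
$\ln(4B\,2^G)\le(1+\delta)b+\ln16\le(1+2\delta)b$ for large $b$.

Run $\Search$ for $m$ measurements and output the list. By
Theorem~\ref{thm:search} and \eqref{eq:choice}, no defective is unlisted.
The list has $O(1+(m+d+\ln B)/G)=O(d)$ items.
\end{proof}

\subsubsection{Exact Reconstruction at Capacity}

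Suppose now that there are no false positives. We cannot simply run
$\Search$ to the end and then clean up the list, because the adversary may
save its false negatives for the second stage. We therefore interleave
$\Search$ with a cleaning procedure in which a false negative wastes little
more than one measurement.

To \emph{probe} a pool, measure it until either a positive outcome or
$\Gamma$ negative outcomes have been seen. The probe is positive in the
first case and negative in the second.

\begin{constr}[$\Verify$]\label{con:check}
The input is a list $z_1,\dots,z_k$. Maintain a stack of pools
$P_0\subseteq P_1\subseteq\dots\subseteq P_i$, where $P_0$ is the set of
unlisted items. Start with $i=0$, and repeat the following \emph{move}.
\begin{enumerate}
\item If $i<k$, probe $P_i\cup\{z_{i+1}\}$. If the probe is negative, push
this set. Otherwise probe $P_i$. If this probe is negative, push a copy of
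$P_i$; if it is positive, pop $P_i$.
\item If $i=k$, probe $P_k$, and pop it if the probe is positive.
\end{enumerate}
The procedure \emph{returns} if $P_0$ is popped.
\end{constr}

Call a pool \emph{clean} if it contains no defective. We say that $\Verify$
has \emph{settled} once $i=k$ and $P_k$ is clean.

\begin{lem}\label{lem:check}
Suppose that there are no false positives. Then $\Verify$ returns only if
some defective is unlisted. Once it has settled, its stack never changes,
and $[n]\setminus P_k$ is the set of defectives. If $f$ false negatives
occur, it makes at most $(1+3/\Gamma)f+(\Gamma+3)k+2$ measurements before it
returns or settles.
\end{lem}

\begin{proof}
A clean pool is never popped. This gives the first claim, and shows that the
stack stays fixed after settling. Suppose that $P_k$ is clean and
$z_j\notin P_k$. Then $P_j$ was pushed after a positive probe of
$P_{j-1}\cup\{z_j\}$. Since $P_{j-1}\subseteq P_k$ is clean, $z_j$ is
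defective. This proves the second claim.

Before settling, every completed probe of a clean pool is followed by a push
of that pool, and this happens at most once at each level. So there are at
most $\Gamma k$ correct negative outcomes. Each push of a pool that is not
clean follows $\Gamma$ false negatives. Hence there are at most $k+f/\Gamma$
pushes, and at most as many pops other than that of $P_0$.

A push involves at most one positive outcome, and a pop at most two. A final
or unfinished move adds at most two more. So there are at most
$3(k+f/\Gamma)+2$ positive outcomes. Adding the $f$ false negatives gives
the bound.
\end{proof}

\begin{coro}\label{coro:exact}
Fix $\beta\in[0,1)$ and $\eps>0$. If $n/d$ is large enough, there is an
explicit $(0,\beta m,0)$-resilient scheme with
$m=\lfloor(1+\eps)\,d\log(n/d)/C(0,\beta)\rfloor$ measurements.
\end{coro}

\begin{proof}
Choose $s,t,\delta,G$ as in Corollary~\ref{coro:list}, with $\alpha=0$.
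Since $c'<c(u,v)<v$, we can fix $\Gamma$ with $1+3/\Gamma\le v/c'$.

Run $\Search$ for $\lceil\delta m\rceil$ measurements, and then run
$\Verify$ on the current list. Whenever $\Verify$ returns, resume $\Search$
for another $\lceil\delta m\rceil$ measurements and start $\Verify$ afresh.
Stop after $m$ measurements in total. Output the complement of the pool on
top of the stack, or the empty set if $\Verify$ is not running.

By Lemma~\ref{lem:check}, it suffices to show that $\Verify$ has settled by
then. Suppose that it has not. Let $f$ and $f'$ be the numbers of false
negatives during $\Search$ and during $\Verify$, so that $f+f'\le\beta m$.

Each time $\Search$ is resumed, some defective is unlisted. By
Theorem~\ref{thm:search}, the number of measurements made by $\Search$ is at
most
\[ \big((1+2\delta)\,db+vf\big)/c'+\lceil\delta m\rceil . \]
There are at most $1/\delta$ calls to $\Verify$, each on a list of $O(d)$
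items. Together they make at most $vf'/c'+O(d)$ measurements. For large $b$,
the term $O(d)+1$ is at most $\delta m$. Therefore
\[ m\le\big((1+2\delta)\,db+v\beta m\big)/c'+2\delta m, \]
which contradicts \eqref{eq:choice}.
\end{proof}

Corollaries~\ref{coro:list} and~\ref{coro:exact} prove the first part of
Theorem~\ref{thm:main}.

\subsubsection{Arbitrary Noise and Accuracy}

The same two procedures give the optimal order for arbitrary error budgets.

\begin{coro}\label{coro:all}
Let $n\ge4d$, and let $e_0,e_1\ge0$ and $0\le e'<d$ be integers. The least
number of measurements of an adaptive $(e_0,e_1,e')$-resilient scheme is
\[ \Theta\Big(d\log\frac nd+e_1+\frac{d\,e_0}{e'+1}\Big), \]
and this order is attained explicitly.
\end{coro}

\begin{proof}
Counting gives $m\ge d\log(n/(2d))$, and Lemma~\ref{lem:fp} gives the third
term. We also have $m>e_1$, since otherwise the all-negative sequence is
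consistent with every input.

For the upper bound, run $\Search$ with $s=t=1/2$, $\delta=1/8$ and
$G:=\lceil b+(e_0+e_1)/d\rceil$. By Theorem~\ref{thm:search}, a suitable
$O(dG)$ measurements produce a list of $k=O(d)$ items that contains all the
defectives.

Now run $\Verify$ with three changes. First, a probe is the majority of
$2\tau-1$ measurements, where $\tau:=\lfloor e_0/(e'+1)\rfloor+1$. Second,
$P_0$ is left in place when it would be popped. Third, the list is extended
indefinitely by dummy items that belong to no pool. A wrong probe needs
$\tau$ errors. So at most $E:=\lfloor(e_0+e_1)/\tau\rfloor$ probes are
wrong, and at most $e'$ are wrongly positive.

Let $\Delta$ be the number of clean pools on the stack above $P_0$, minus
the number of pools that are not clean. A move with correct probes increases
$\Delta$ by one, and any move decreases it by at most one. After $k+2E$
moves we have $\Delta\ge k$, so $P_k$ is on the stack and is clean.

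Output $[n]\setminus P_k$. This set contains every defective. Each of its
other elements comes from a different wrongly positive probe. The moves use
$O(\tau d+e_0+e_1)$ measurements, which is within the bound.
\end{proof}

\subsection{Schemes with Few Rounds}

We now match Lemma~\ref{lem:rounds}. The matrices in this section are
random, and we use no explicit construction.

\begin{thm}\label{thm:rounds}
Let $2\le d\le n$.
\begin{enumerate}
\item For every $r\ge1$, there is an $r$-round scheme with $m=O(rd\log n)$
measurements that is
$\big(\Omega(m/r),\,\Omega(md^{-1/r}/r),\,12rd\big)$-resilient.
\item There is a scheme with $O(\log d)$ rounds and $m=O(d\log n)$
measurements that is $(2^{-18}m,\,2^{-18}m,\,O(d))$-resilient.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T_0:=\lceil\log(2n)\rceil$. For a real $k\ge1$ and an integer
$T\ge T_0$, take $T$ groups of $\lceil2^{12}k\rceil$ pools. Put each item in
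one random pool of each group.

Expose the $jT$ choices of a set of $j\le16k$ items one at a time. Each
choice repeats an earlier pool with probability at most $2^{-8}$. So more
than $jT/4$ repetitions occur with probability at most
$2^{jT}2^{-2jT}\le(2n)^{-j}$. By a union bound, we can fix the pools so that
any $j\le16k$ items together occupy at least $3jT/4$ pools. It follows that
if each of these $j$ items has at least $T/2$ of its pools in some
collection, then the collection has at least $jT/4$ pools.

A \emph{$(k,T)$-round} measures these pools with the listed items removed.
It is \emph{saturated} if more than $3kT$ outcomes are positive. If it is
not saturated, every item with at least $T/2$ positive pools is added to the
list. Let $h$ denote the number of unlisted defectives. The preceding
paragraph gives the first two of the following facts, and the third is
immediate.
\begin{enumerate}
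\item[(a)] A round adds at most $12k$ items to the list.
\item[(b)] After an unsaturated round with $f\le kT$ false negatives,
$h\le4f/T$.
\item[(c)] If $h\le2k$ and there are at most $kT$ false positives, the round
is not saturated.
\end{enumerate}

For the first part, let round $i$ be a $(k_i,T_i)$-round with
$k_i:=d^{1-(i-1)/r}$ and $T_i:=\lceil d/k_i\rceil T_0$. Each round has
$O(d\log n)$ measurements. Take $e_0:=dT_0$ and $e_1:=d^{1-1/r}T_0/5$. By
(b), (c) and induction, $h<k_{i+1}$ after round $i$. Since $k_{r+1}=1$, all
the defectives are listed after round $r$. By (a), the list has at most
$12rd$ items.

For the second part, let $D$ and $K$ be the least powers of two with
$D\ge d$ and $K\ge D/\log(2D)$. For $k\in\{1,2,4,\dots,D\}$, a round \emph{at
level $k$} is a $(k,T_k)$-round with $T_k:=T_0\max\{1,K/k\}$. It has
$M_k:=2^{12}T_0\max\{k,K\}$ measurements. Put
$\Phi_0:=\sum_kM_k=O(d\log n)$ and $m:=4\Phi_0$.

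Start at level $D$. After a saturated round, double the level, unless it is
$D$. After an unsaturated round, halve it, unless it is $1$. Stop when the
next round would bring the total above $m$ measurements. There are at most
$m/M_1=O(\log d)$ rounds. By (a), the list has $O(m/T_0)=O(d)$ items.

Suppose that $h\ge1$ at the end. At level $k$, let $k^*$ be the least level
with $k^*\ge k$ and $2k^*\ge h$. Define
\[ \Phi:=\sum_{j\le k^*}M_j+\sum_{k\le j<k^*}M_j, \]
where $j$ ranges over levels. Initially $\Phi=\Phi_0$.

Call a round \emph{good} if it has fewer than $kT_k/4=2^{-14}M_k$ errors. If
a good round is saturated, then $k<k^*$ by (c), so $\Phi$ decreases by
$M_k$. If a good round is unsaturated, then $h<k$ afterwards by (b). In that
case $k\ge2$, and $\Phi$ decreases by at least $M_k$. Any other round
increases $\Phi$ by at most $2M_k$.

Since $\Phi\ge0$, the total number of measurements is at most
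\[ \Phi_0+3\cdot2^{14}(e_0+e_1)\le\tfrac52\Phi_0 . \]
But the stopping rule makes this total larger than $m-\Phi_0=3\Phi_0$, a
contradiction.
\end{proof}

\subsection{Connection with Feedback Codes}

Consider a sender who transmits $m$ bits and learns each received bit before
sending the next. An adversary may turn up to $\beta m$ transmitted ones
into zeros. Let $M(m,\beta)$ be the largest number of messages that can be
sent with unique decoding.

Given the bits received so far, the messages that would next send a one form
a pool. So a feedback code is the same as an adaptive scheme that identifies
exactly one defective in the presence of $\beta m$ false negatives.

\begin{coro}\label{coro:z}
For every $0\le\beta<1$,
\[ \lim_{m\to\infty}\frac{\log M(m,\beta)}m=(1+\beta)\log\frac2{1+\beta}+\beta\log\beta . \]
\end{coro}

\begin{proof}
For the upper bound, apply Theorem~\ref{thm:volume} with $\alpha=0$ to the
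family of singletons. At most one of them can remain consistent. The lower
bound is due to \cite{DLMP22}, and is also the case $d=1$ of
Corollary~\ref{coro:exact}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AJS19} M.~Aldridge, O.~Johnson and J.~Scarlett. Group testing: an
information theory perspective. \emph{Found. Trends Commun. Inf. Theory} 15,
2019.

\bibitem{Ber64} E.~Berlekamp. \emph{Block coding with noiseless feedback}.
PhD thesis, MIT, 1964.

\bibitem{Bla56} D.~Blackwell. An analog of the minimax theorem for vector
payoffs. \emph{Pacific J. Math.} 6, 1956.

\bibitem{CS24} J.~Chen and J.~Scarlett. Exact thresholds for noisy
non-adaptive group testing. arXiv:2401.04884.

\bibitem{Che09} M.~Cheraghchi. Noise-resilient group testing: limitations
and constructions. \emph{FCT} 2009; arXiv:0811.2609.

\bibitem{CN20} M.~Cheraghchi and V.~Nakos. Combinatorial group testing and
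sparse recovery schemes with near-optimal decoding time. \emph{FOCS} 2020.

\bibitem{CHH24} A.~Coja-Oghlan, M.~Hahn-Klimroth, L.~Hintze, D.~Kaaser,
L.~Krieg, M.~Rolvien and O.~Scheftelowitsch. Noisy group testing via spatial
coupling. arXiv:2402.02895.

\bibitem{DGV97} A.~De~Bonis, L.~Gargano and U.~Vaccaro. Group testing with
unreliable tests. \emph{Inform. Sci.} 96, 1997.

\bibitem{DLMP22} C.~Deppe, V.~Lebedev, G.~Maringer and N.~Polyanskii. Coding
with noiseless feedback over the Z-channel. \emph{IEEE Trans. Inf. Theory}
68, 2022.

\bibitem{Dor43} R.~Dorfman. The detection of defective members of large
populations. \emph{Ann. Math. Statist.} 14, 1943.

\bibitem{DH00} D.-Z.~Du and F.~K.~Hwang. \emph{Combinatorial Group Testing
and Its Applications}, 2nd ed. World Scientific, 2000.

\bibitem{DS04} I.~Dumitriu and J.~Spencer. A halfliar's game.
\emph{Theoret. Comput. Sci.} 313, 2004.

\bibitem{EKS16} E.~Emamjomeh-Zadeh, D.~Kempe and V.~Singhal. Deterministic
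and probabilistic binary search in graphs. \emph{STOC} 2016.

\bibitem{FRPU94} U.~Feige, P.~Raghavan, D.~Peleg and E.~Upfal. Computing
with noisy information. \emph{SIAM J. Comput.} 23, 1994.

\bibitem{HW98} M.~Herbster and M.~Warmuth. Tracking the best expert.
\emph{Machine Learning} 32, 1998.

\bibitem{Hwa72} F.~K.~Hwang. A method for detecting all defective members in
a population by group testing. \emph{J. Amer. Statist. Assoc.} 67, 1972.

\bibitem{NPR11} H.~Ngo, E.~Porat and A.~Rudra. Efficiently decodable
error-correcting list disjunct matrices and applications. \emph{ICALP} 2011.

\bibitem{Pel02} A.~Pelc. Searching games with errors: fifty years of coping
with liars. \emph{Theoret. Comput. Sci.} 270, 2002.

\bibitem{RMK80} R.~Rivest, A.~Meyer, D.~Kleitman, K.~Winklmann and
J.~Spencer. Coping with errors in binary search procedures. \emph{J. Comput.
System Sci.} 20, 1980.

\bibitem{Sca19} J.~Scarlett. Noisy adaptive group testing: bounds and
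algorithms. \emph{IEEE Trans. Inf. Theory} 65, 2019.

\bibitem{Sha09} O.~Shayevitz. On error correction with feedback under list
decoding. \emph{ISIT} 2009.

\bibitem{TS22} B.~Teo and J.~Scarlett. Noisy adaptive group testing via
noisy binary search. \emph{IEEE Trans. Inf. Theory} 68, 2022.

\bibitem{Zig76} K.~Sh.~Zigangirov. On the number of correctable errors for
transmission over a binary symmetrical channel with feedback. \emph{Probl.
Inf. Transm.} 12, 1976.

\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:c}}\label{app}

Put $x:=1-st$ and $y:=(1-s)(1-t)$. Then $x+y=2-s-t$ and $x-y=s+t-2st$, and
$c=\ln(x+y)-\ln x$. Continuity at the origin follows from $s\le\kappa\le1$,
and is clear elsewhere.

For $0<s,t<1$, differentiation gives
\[ \frac{\partial c}{\partial u}=\frac{s}{x+y}-\frac{st}{x}=\frac{s(1-t)^2}{x(x+y)} . \]
This lies in $[0,s]$, because $1-t\le x$. The bound for $v$ is symmetric.

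Differentiating again,
\[
-(x+y)^2\,\nabla^2c=
\begin{pmatrix}2s(1-t)&0\\0&2t(1-s)\end{pmatrix}
-\eta\begin{pmatrix}1&1\\1&1\end{pmatrix},
\qquad \eta:=\frac{st\,y\,(2x+y)}{x^2}.
\]
By the Cauchy--Schwarz inequality, this matrix is positive semidefinite
provided that
\[ \eta\Big(\frac1{2s(1-t)}+\frac1{2t(1-s)}\Big)\le1 . \]
The left side equals $(2x+y)(x-y)/(2x^2)=1-(xy+y^2)/(2x^2)$. So $c$ is
concave.

Since $c$ is concave and $c(0,0)=0$, the ratio $c(\theta u,\theta v)/\theta$
is non-increasing in $\theta>0$. It tends to $uv/(u+v)$ as $\theta\to0$.
Hence $C(\alpha,\beta)>0$ if and only if $uv/(u+v)>\alpha u+\beta v$ for
some $u,v>0$. This is equivalent to
\[ 1>\inf_{u,v>0}(\alpha u+\beta v)\Big(\frac1u+\frac1v\Big)=(\sqrt\alpha+\sqrt\beta)^2 . \]

Finally, let $\alpha=0$. Since $c$ is non-decreasing in $u$, the supremum in
\eqref{eq:cap} is approached as $s\to0$. It equals
$\sup_t\log\big((2-t)\,t^\beta\big)$, and the optimal value
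$t=2\beta/(1+\beta)$ gives \eqref{eq:z}. The case of false positives alone
is symmetric. \qed

\end{document}
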